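\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\hgt}{ht}

\title[Free actions on Calabi--Yau hypersurfaces]{Free actions on Calabi--Yau hypersurfaces\\ of flag varieties and new genus zero surfaces}
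\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every rational homogeneous variety $X$ of dimension at least $4$, we determine the finite groups which act freely on some smooth anticanonical divisor of $X$, together with their actions on $X$. Nontrivial groups occur precisely when $X$ is a product of Grassmannians $\Gr(k,p)$ for a single prime $p$. The groups obtained in this way are the $p$-groups in which $g^p=1$ has at most $p^2$ solutions. As an application, we find a $4$-dimensional irreducible component of the moduli space of surfaces of general type with $p_g=0$ and $K^2=3$ whose members have as fundamental group the modular group of order $16$.
\end{abstract}
\maketitle

\section{Introduction}

\noindent A smooth anticanonical divisor $Y$ in a Fano manifold $X$ of dimension $n\geq 4$ is a simply connected Calabi--Yau manifold. Hence every finite group $G$ acting freely on $Y$ is the fundamental group of a manifold with numerically trivial canonical class, namely $Y/G$. The classical examples are the actions of $\ZZ_5\oplus\ZZ_5$ on a quintic in $\PP^4$ and of $\ZZ_3\oplus\ZZ_3$ on a bicubic in $\PP^2\times\PP^2$.

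\noindent Several classifications of free actions are available for Calabi--Yau $3$-folds. Hua \cite{Hua} treated the intersections of four quadrics, and Braun \cite{Braun} ran a computer search through the complete intersections in products of projective spaces. Recently Wang \cite{Wang} has shown that, for most of these configurations, all free actions come from the ambient space. Bini and Favale \cite{BF} considered products of del Pezzo surfaces. Our starting point is the paper \cite{BFNP} of Bini, Favale, Neves and Pignatelli. They study $X=(\PP^1)^4$ by going through the groups of order dividing $16$, and find that each group acts in at most one way. To our knowledge there was no classification in arbitrary dimension, even for $X=(\PP^1)^n$.

\noindent The list in \cite[Theorem 2.15]{BFNP} has four groups of order $16$. Braun's list for the same variety, reproduced in \cite[\S1.3]{CCM}, has a fifth one, a semidirect product $\ZZ_8\rtimes\ZZ_2$. Our results confirm the longer list. The fifth group is
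$$M_{16}=\langle g,h\mid g^8=h^2=1,\ hgh=g^5\rangle,$$
and its exclusion in \cite[Proposition 2.14]{BFNP} rests on an incorrect formula for $g^5$. This matters for surfaces. The groups of order $16$ that we know from the literature as fundamental groups of minimal surfaces with $p_g=0$ and $K^2=3$ are $Q_8\oplus\ZZ_2$, $\ZZ_2^2\oplus\ZZ_4$, the central product of $D_8$ and $\ZZ_4$ (see \cite{BC} for these three), and $\ZZ_4\ltimes\ZZ_4$ \cite{BFNP}.
\smallskip

\noindent In this paper we solve the classification problem for all flag varieties, that is, all rational homogeneous projective varieties. Let $X$ be a flag variety of dimension $n\geq4$. We prove (Theorem \ref{thm:main}) that \emph{a nontrivial finite group $G$ acts freely on some smooth $Y\in|-K_X|$ if and only if there is a prime $p$ such that}
\begin{enumerate}
\item[(C1)] $X\cong\prod_{1\leq k\leq p/2}\Gr(k,p)^{m_k}$ \emph{for some integers} $m_k\geq0$;
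\item[(C2)] $G$ \emph{is a $p$-group, and $E:=\{g\in G: g^p=1\}$ is a subgroup of order $p$ or $p^2$};
\item[(C3)] \emph{the index $[G:E]$ divides every $m_k$};
\item[(C4)] $|G|=2$ \emph{if $n$ is odd}.
\end{enumerate}
The action is not assumed to extend to $X$. We show that it does, and we list the resulting actions on $X$ up to conjugacy. One consequence is the bound $|G|\leq(n+1)^2$, attained exactly when $n+1$ is prime. For $X=(\PP^1)^n$ with $n$ even, the groups are the $2$-groups with one involution and order dividing $2n$, and those with three involutions and order dividing $4n$.

\noindent We then return to $(\PP^1)^4$. The group $M_{16}$ yields minimal surfaces of general type with $p_g=0$, $K^2=3$ and $\pi_1=M_{16}$, which fill an open subset of a $4$-dimensional component of the moduli space (Theorem \ref{thm:surf}). This topological type appears to be new.
\smallskip

\noindent The proofs use no computer calculation. Necessity comes from comparing the Jacobian determinants of an automorphism at its fixed points, which leads to a question on root systems. Most of the work goes into existence, because the invariant anticanonical divisors may have base points; there are $64$ of them in \cite[Lemma 4.1]{BFNP}. We do not compute the base locus. We show instead that its Zariski tangent spaces have dimension less than $n/2$, and this forces the general invariant divisor to be smooth.

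\section{Automorphisms of flag varieties}

Let $X$ be a complex flag variety of dimension $n$. The group $\bL=\Aut^0(X)$ is semisimple of adjoint type \cite{Dem}. Its simple factors give a decomposition $X=\prod X_i$, and every automorphism of $X$ permutes the factors $X_i$. By the holomorphic Lefschetz formula, every automorphism of a flag variety has a fixed point.

Write $X=\bL/P$ and fix a maximal torus and a Borel subgroup in $P$. Call a simple root \emph{marked} if it is not a root of the Levi subgroup of $P$. The marked roots $\alpha_i$ index a basis $D_i$ of $\Pic X$ which spans both the nef cone and the effective cone. Let $\kappa$ be the sum of the positive roots outside the Levi subgroup. Then $\kappa=\rho+w_P\rho$, where $\rho$ is the half sum of the positive roots and $w_P$ is the longest element of the Weyl group of the Levi subgroup. Therefore
\begin{equation}\label{eq:index}
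-K_X=\sum k_iD_i,\qquad k_i=\langle\kappa,\alpha_i^\vee\rangle=1+\hgt(w_P\alpha_i^\vee)\geq2 .
\end{equation}
If $X$ has Picard number $1$, then $k_i=2$ only for $X=\PP^1$, since $w_P$ moves $\alpha_i^\vee$ as soon as $\alpha_i$ has an unmarked neighbour. If $\bL$ is simple with Coxeter number $h$, then $k_i\leq h$. Equality means that $w_P\alpha_i^\vee$ is the highest coroot. This coroot involves all simple coroots, so $\alpha_i$ is then the only marked root.

\subsection{Automorphisms of an anticanonical divisor}\ \newline
The argument with the nef cone in the next proof is well known for products of projective spaces \cite{CO,Yanez,Wang}. See \cite{Quedo} for related extension theorems in Picard number $1$.

\begin{prop}\label{prop:ext}
If $n\geq4$ and $Y\in|-K_X|$ is smooth, then every automorphism of $Y$ extends uniquely to $X$.
\end{prop}

\begin{proof}
Let $D=D_i$ or $D=D_i+D_j$, with $i=j$ allowed. Then $D$ is the pull-back of an ample class on some $X'=\bL/P'$ with $P'\supset P$, and $H^q(X,-D)=H^q(X',-D)$. By Kodaira vanishing and Serre duality this group is zero unless $q=\dim X'$ and $K_{X'}+D$ is effective. By (\ref{eq:index}) the latter forces $X'=\PP^1$. So the group vanishes for $q=n-1,n$, and by duality the restriction $H^0(X,D)\to H^0(Y,D)$ is an isomorphism.

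By the Lefschetz theorem and a theorem of Koll\'ar (see \cite[Theorem 3.1]{CO}), restriction identifies the Picard groups and the ample cones of $X$ and $Y$. Thus an automorphism of $Y$ permutes the classes $D_i|_Y$, and is induced by an automorphism $\varphi$ of $\prod_i\PP(H^0(X,D_i)^*)$. In this product $X$ is cut out by forms of degrees $D_i+D_j$ (Kostant; see \cite[\S3.5]{BK}). Such a form vanishes on $X$ if and only if it vanishes on $Y$, so $\varphi(X)=X$.

An automorphism of $X$ which is the identity on $Y$ fixes every class $D_i$. It acts trivially on $\PP(H^0(X,D_i)^*)$, because the image of $Y$ there is irreducible and spans. This gives uniqueness.
\end{proof}

Following \cite{BFNP}, we call $(Y,G)$ an \emph{admissible pair} if $G\subset\Aut(X)$ is finite and acts freely on the smooth invariant divisor $Y\in|-K_X|$. We write $\Fix(G)$ for the set of points of $X$ with nontrivial stabilizer.

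\begin{remark}\label{rem:star}
In an admissible pair every $g\neq1$ satisfies:
\begin{equation}\tag{$*$}
\Fix(g)\text{ is finite, and }\det(d_xg)\text{ is the same at all }x\in\Fix(g).
\end{equation}
Indeed, the ample divisor $Y$ misses $\Fix(g)$. Its equation is an eigenvector of $g$ which does not vanish at any fixed point $x$, so the eigenvalue determines $\det(d_xg)$. Both observations are used in \cite[\S2]{BFNP} for $(\PP^1)^4$. If $g$ satisfies $(*)$ and preserves a factor $X_i$, then it satisfies $(*)$ on $X_i$, because it has a fixed point on the product of the other factors.
\end{remark}

\subsection{Subgroups of prime order}

\begin{lem}\label{lem:roots}
Assume that $\bL$ is simple, and let $t$ be an element of finite order of the maximal torus which satisfies $(*)$. Then $\alpha(t)\neq1$ for every root $\alpha$. If $\alpha$ is conjugate under the Weyl group to a marked root $\alpha_i$, then $\alpha(t)^{k_i}=1$.
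\end{lem}

\begin{proof}
For $w$ in the Weyl group, $t$ fixes $wP$. Its eigenvalues there are the numbers $(w\beta)(t)^{-1}$, where $\beta$ runs over the positive roots outside the Levi subgroup. None of them is $1$, since the fixed point is isolated. The highest root and the highest short root are among the $\beta$, so every root has the form $w\beta$. Moreover $(w\kappa)(t)$ is independent of $w$. Comparing $w$ with $ws_i$, where $s_i\kappa=\kappa-k_i\alpha_i$, gives the second claim.
\end{proof}

\begin{prop}\label{prop:prime}
If $g\in\Aut(X)$ has prime order $p$ and satisfies $(*)$, then $g$ preserves every factor of $X$, and every factor is a Grassmannian $\Gr(k,p)$.
\end{prop}

\begin{proof}
If $g$ permuted $p$ factors cyclically, its fixed locus would contain a copy of one of them. So $g$ preserves the factors, and we may assume that $\bL$ is simple.

Suppose that $g\notin\bL$. Since $P$ is its own normalizer, $\bL$ has trivial centralizer in $\Aut(X)$. So $g$ induces an outer automorphism of order $p$ of the Lie algebra $\mathfrak l$ of $\bL$. By the classification of such automorphisms \cite[Ch.~X, \S5]{Hel}, the fixed subalgebra $\mathfrak l^g$ is semisimple. Explicitly, it is $\mathfrak{so}_m$ ($m\geq3$), $\mathfrak{sp}_{2m}$, $\mathfrak{so}_a\oplus\mathfrak{so}_b$ ($a,b$ odd) or $\mathfrak f_4$ for $p=2$, and $\mathfrak g_2$ or $\mathfrak{sl}_3$ for $p=3$. Let $\mathfrak p$ be the isotropy algebra of a fixed point of $g$. The point is isolated, so $(\mathfrak l/\mathfrak p)^g=0$ and $\mathfrak l^g=\mathfrak p^g$. The trace on $\mathfrak l/\mathfrak p$ is a nonzero $g$-invariant character of $\mathfrak p$. By averaging it is nonzero on $\mathfrak p^g$, which contradicts semisimplicity.

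Hence we may assume that $g=\exp(2\pi i\lambda)$ lies in the maximal torus, with $\lambda$ in the closed fundamental alcove. By Lemma \ref{lem:roots}, all roots take values in $\frac1p\ZZ\setminus\ZZ$ on $\lambda$. So the simple roots are at least $1/p$ on $\lambda$, while the highest root, which has height $h-1$, is at most $1-1/p$. This gives Kostant's inequality $h\leq p$ \cite{Kos}. The same lemma shows that $p$ divides $k_i$, and $k_i\leq h$. Therefore $p=k_i=h$, and only one root is marked. A Coxeter number equals the prime $p$ only in type $A_{p-1}$, so $X=\Gr(k,p)$.
\end{proof}

\subsection{Subgroups of any order}\ \newline
Let $E$ be $\ZZ_p$ or $\ZZ_p\oplus\ZZ_p$. We call an embedding $E\to\PGL(p)$ \emph{regular} if every nontrivial element is represented by a matrix with $p$ distinct eigenvalues. For $E=\ZZ_p$ there is exactly one, up to conjugacy.

For $E=\langle a,b\rangle\cong\ZZ_p\oplus\ZZ_p$, choose lifts with $\tilde a^p=\tilde b^p=1$, and write $\tilde a\tilde b=\zeta\tilde b\tilde a$. If $\zeta=1$, the lifts are simultaneously diagonal. The ratio of two diagonal entries is then a character of $E$, which has a nontrivial kernel, so the embedding is not regular. If $\zeta\neq1$, there is a basis $(e_i)_{i\in\FF_p}$ with
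\begin{equation}\label{eq:heis}
\tilde ae_i=\zeta^ie_i,\qquad \tilde be_i=e_{i+1},
\end{equation}
and this Heisenberg embedding is regular. So there are $p-1$ regular embeddings up to conjugacy, distinguished by the commutator pairing on $E$.

Let $A$ be a normal subgroup of a finite group $G$, and let $A$ act on a variety $Z$. Then $G\times_AZ$ is a disjoint union of varieties $Z_q$, $q\in G/A$, where $Z_1=Z$ and $g\in G$ maps $Z_q$ onto $Z_{gq}$. As an $A$-variety, $Z_q$ is $Z$ with the action twisted by an automorphism of $A$. We set
$$\Coind_A^GZ=\prod_{q\in G/A}Z_q,\qquad (gx)_q=g\,x_{g^{-1}q}.$$
This operation commutes with products and can be done in stages. If $G$ permutes the factors of a product, each with stabilizer $A$, then that product is coinduced from the product of a set of representatives of the orbits.

Let $G$ satisfy (C2). We call an action of $G$ on $X$ \emph{standard} if
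\begin{equation}\label{eq:std}
X\cong\Coind_E^G\bigl(\Gr(l_1,p)\times\dots\times\Gr(l_r,p)\bigr)
\end{equation}
equivariantly, where $1\leq l_j\leq p/2$ and $E$ acts on each Grassmannian through a regular embedding. A standard action is faithful. One exists if and only if (C1) and (C3) hold.

\begin{thm}\label{thm:nec}
If $(Y,G)$ is an admissible pair with $G\neq1$, then \textup{(C1)--(C4)} hold for some prime $p$, and the action of $G$ on $X$ is standard.
\end{thm}

\begin{proof}
Proposition \ref{prop:prime} gives (C1) for every prime $p$ dividing $|G|$. As $X$ determines $p$, the group $G$ is a $p$-group.

Let $G_i$ be the stabilizer of a factor $X_i$. It contains the set $E$ by Proposition \ref{prop:prime}. By Remark \ref{rem:star} it embeds in $\Aut(X_i)$, which is $\PGL(p)$ because $p$ is prime. The Grassmannian $X_i$ has index $p$, and all roots are conjugate. So Lemma \ref{lem:roots} shows that every nontrivial element of $G_i$ has order $p$ and distinct eigenvalues. In particular $G_i=E$, and $E$ is a normal subgroup.

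Choose a central element $a\neq1$ of $E$ and diagonalize a lift $\tilde a$. The commutator with $\tilde a$ is a homomorphism $E\to\mu_p$, whose kernel consists of diagonal matrices. The ratio of two diagonal entries embeds this kernel in $\mu_p$. So $|E|\leq p^2$, which is (C2). Every factor has stabilizer $E$, so the action is standard and (C3) holds. Finally $|G|$ divides $\chi(\OO_Y)=1-(-1)^n$, which gives (C4).
\end{proof}

\begin{remark}\label{rem:count}
Assume (C1)--(C3). If $p=2$ or $|E|=p$, the standard action is unique up to conjugacy in $\Aut(X)$. Otherwise each orbit of factors carries one of the $p-1$ commutator pairings. The pairing is constant along the orbit, since the $p$-group $G$ acts trivially on $\Lambda^2E\cong\ZZ_p$. So the number of conjugacy classes of standard homomorphisms $G\to\Aut(X)$ is $\prod_k\binom{r_k+p-2}{p-2}$, where $r_k=m_k/[G:E]$.
\end{remark}

\section{Hodge numbers for $Y/G$}

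\begin{prop}\label{prop:hodge}
Let $n\geq4$ be even, let $(Y,G)$ be an admissible pair with $G\neq1$, and let $r$ be as in \textup{(\ref{eq:std})}. Then $Y/G$ has trivial canonical bundle and fundamental group $G$. Moreover $h^{1,1}(Y/G)=r$ and
$$h^{n-2,1}(Y/G)=\frac{h^0(X,-K_X)-1}{|G|}-
\begin{cases}r(p-1)&\text{if }|E|=p,\\ 0&\text{if }|E|=p^2.\end{cases}$$
\end{prop}

\begin{proof}
By the Lefschetz theorem $Y$ is simply connected, $H^q(\OO_Y)=0$ for $0<q<n-1$, and $H^2(Y,\CC)$ is the permutation representation on the factors of $X$. Since $\chi(\OO_{Y/G})=0$, the holomorphic volume form of $Y$ is invariant. It remains to compute the dimension of $H^1(\Theta_Y)^G$.

We have $H^0(\Theta_Y)=0$ and $H^1(\Theta_X)=0$. Also $H^q(\Theta_X(K_X))=H^{n-q}(\Omega_X^1)^*=0$ for $q\leq2$. So the normal bundle sequence gives an equivariant exact sequence
$$0\to H^0(\Theta_X)\to H^0(\OO_Y(Y))\to H^1(\Theta_Y)\to0 .$$
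The invariants of the first term are $r$ copies of $\mathfrak{sl}_p^E$, which has dimension $p-1$ or $0$. The bundle $\OO_Y(Y)$ has no higher cohomology and descends to $Y/G$. So the invariants of the second term have dimension $h^0(\OO_Y(Y))/|G|$.
\end{proof}

For instance, the groups of order $16$ on $(\PP^1)^4$ give the pair $(1,5)$, as in \cite{BFNP}. The groups of order $32$ on $(\PP^1)^8$ give $(1,205)$, and $\ZZ_5\oplus\ZZ_5$ on $\Gr(2,5)$ gives $(1,47)$.

\section{Admissible pairs with a standard action}

In this section we prove the converse of Theorem \ref{thm:nec}. We use the following form of Bertini's theorem.

\begin{lem}\label{lem:bertini}
Let $W$ be a space of sections of a line bundle on a smooth projective variety of dimension $n$, with base scheme $\BB$. If $\dim T_x\BB<n/2$ for all $x\in\BB$, then the general member of the linear system is smooth.
\end{lem}

\begin{proof}
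It is smooth outside $\BB$. The sections singular at a given $x\in\BB$ form a subspace of codimension $n-\dim T_x\BB>n/2>\dim\BB$. So the union of these subspaces is not dense in $W$.
\end{proof}

For a standard action the set $\Fix(G)=\Fix(E)$ is finite. To obtain an admissible pair it is therefore enough to linearize $\OO_X(-K_X)$ so that the base scheme $\BB$ of the invariant sections satisfies
\begin{equation}\label{eq:goal}
\BB\cap\Fix(G)=\emptyset\qquad\text{and}\qquad\dim T_x\BB<\tfrac12\dim X\quad\text{for all }x\in\BB .
\end{equation}

Let $X=\Coind_A^GZ$. An $A$-linearization of $\OO_Z(-K_Z)$ extends to a $G$-linearization on $\bigsqcup Z_q$, and by tensor product to one of $\OO_X(-K_X)$. We always use this one. We regard sections of a line bundle as functions on the dual bundle, and write $\hat y$ for a nonzero lift of a point $y$ to the dual bundle. An $A$-invariant section $f$ on $Z$ extends to a $G$-invariant section on $\bigsqcup Z_q$, still denoted by $f$. Its \emph{norm} $\prod_qf(\hat x_q)$ is a $G$-invariant section on $X$. Taking $f$ general, we see that
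\begin{equation}\label{eq:norm}
\text{if }x\in\BB,\text{ then some }x_q\text{ is a base point of the $A$-invariant sections on }Z_q .
\end{equation}

\subsection{Admissible pairs with $E=\ZZ_p$}\label{ss:cyclic}\ \newline
Here $A=E$, and $Z$ is the product of Grassmannians in (\ref{eq:std}), with anticanonical bundle $\OO(p,\dots,p)$. Linearize it by diagonal matrices of order $p$. The products of $p$-th powers of Pl\"ucker coordinates, one from each factor, are invariant and have no common zero. By (\ref{eq:norm}), $\BB=\emptyset$.

\subsection{Admissible pairs with $G=\ZZ_p\oplus\ZZ_p$, $p$ odd}\ \newline
We first isolate the properties needed to pass to larger groups. Let $A$ be a noncyclic abelian $p$-group acting on a smooth projective variety $Z$, with a linearization of $\OO_Z(-K_Z)$. For a character $\chi$, let $W_\chi$ be the space of sections with $s(a\hat y)=\chi(a)s(\hat y)$. Let $B$ be the base scheme of $W_1$, and put $W'=\bigoplus_{\chi\neq1}W_\chi$. We call $Z$ \emph{good} if:
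\begin{enumerate}
\item[(G1)] for all $y\in B$ and $\chi\neq1$, some section in $W_\chi$ is nonzero at $y$;
\item[(G2)] $W'$ has no base points, and the morphism $\nu\colon Z\to\PP(W'^*)$ has injective differential everywhere;
\item[(G3)] $\dim T_yB<\frac12\dim Z$ for all $y\in B$.
\end{enumerate}
These properties survive twisting by an automorphism of $A$. They also imply that \emph{$A$ acts freely on $B$}. Indeed, if $a$ fixes a point of $B$, then by (G1) all nontrivial characters take the same value on $a$. As $A$ is not cyclic, one of them is trivial on $a$, so $a=1$.

Now let $p$ be odd, and let $A=\ZZ_p\oplus\ZZ_p$ act on $Z=\Gr(k,p)\subset\PP(U)$ through a regular embedding, where $U=\Lambda^k\CC^p$ and $k<p/2$. The matrices (\ref{eq:heis}) generate a group of exponent $p$ whose centre acts trivially on $\OO_Z(p)=\OO_Z(-K_Z)$. This gives the linearization. Lifts to this group of any basis $a,b$ of $A$ again have the form (\ref{eq:heis}), for suitable $\zeta$ and $e_i$.

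For a tuple $I$ of elements of $\FF_p$, let $\sigma(I)$ be the sum of its entries. The $\zeta^s$-eigenspace $U_s$ of $\tilde a$ is spanned by the $e_I$ with $\sigma(I)=s$. Let $c$ be the power of $b$ with $c^k=b$, and $\tilde c$ the same power of $\tilde b$. Then $\tilde c^{\,s}$ identifies $U_0$ with $U_s$. We write a vector of $U$ as $\sum_s\tilde c^{\,s}z_s$ with $z_s\in U_0$, and call $\Sigma=\{s:z_s\neq0\}$ its \emph{support}. For $s_1,\dots,s_p\in\FF_p$ and $\eta\in\mu_p$, the coordinates of the tensor
\begin{equation}\label{eq:tensor}
\sum_{j\in\FF_p}\eta^j\,z_{s_1+j}\otimes\dots\otimes z_{s_p+j}
\end{equation}
are sections in $W_\chi$, where $\chi(a)=\zeta^{s_1+\dots+s_p}$ and $\chi(c)=\eta$. In particular $\prod_s\lambda(z_s)\in W_1$ for every $\lambda\in U_0^*$.

\begin{lem}\label{lem:G12}
$\Gr(k,p)$ satisfies \textup{(G1)} and \textup{(G2)}. For each $y\in B$, the basis $a,b$ can be chosen so that $|\Sigma|=p-1$.
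\end{lem}

\begin{proof}
Let $y\in B$. Since $\prod_s\lambda(z_s)=0$ for all $\lambda$, we have $\Sigma\neq\FF_p$. If $\{s_1,\dots,s_p\}=\Sigma$, then the term $j=0$ is the only nonzero term of (\ref{eq:tensor}) at $y$. So no such tuple has sum $0$; in particular $|\Sigma|\neq1$. The sums of these tuples form a translate of the $(p-|\Sigma|)$-fold sumset of $\Sigma$. By the Cauchy--Davenport theorem their number is at least
$$\min\{p,\ (p-|\Sigma|)(|\Sigma|-1)+1\}.$$
This is $p$ if $3\leq|\Sigma|\leq p-2$, and $p-1$ if $|\Sigma|\in\{2,p-1\}$. Hence $|\Sigma|\in\{2,p-1\}$ and all nonzero sums occur. This proves (G1) for the characters with $\chi(a)\neq1$, and so for all $\chi\neq1$, because $a\neq1$ is arbitrary.

If $\Sigma=\{s,s'\}$, the component of $y$ in the $\zeta^j$-eigenspace of $\tilde c$ vanishes only when $\zeta^{js}z_s+\zeta^{js'}z_{s'}=0$. This holds for at most one $j$. So taking $c$ as the first basis element gives $|\Sigma|=p-1$.

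If (G2) failed at $[y]$, some nonzero element $y^{p-1}\tau\in\Sym^pU$ would be annihilated by all eigenvectors in $\Sym^pU^*$ with nontrivial character. It would then be $A$-invariant. Since $y$ is its only repeated linear factor, $A$ would fix $[y]$. This is impossible, as the commutator of $\tilde a$ and $\tilde b$ acts on $U$ by $\zeta^k\neq1$.
\end{proof}

We view tangent vectors as points with values in $\CC[\eps]$, where $\eps^2=0$.

\begin{lem}\label{lem:plucker}
Let $2\leq k\leq p-2$, and let $(v_s)_{s\in\FF_p}$ be complex numbers with $v_s=0$ exactly for $s=0$. Let $m_I\in\CC[\eps]$ be an alternating function of $I\in\FF_p^k$, invariant under simultaneous translation of the entries. If the $v_{\sigma(I)}m_I$ are the Pl\"ucker coordinates of a $\CC[\eps]$-point of $\Gr(k,p)$, then this point is constant.
\end{lem}

\begin{proof}
Take a $(k-2)$-subset $R$ and distinct $\alpha,\beta,\gamma,\delta\notin R$. Translate all indices so that $\sigma(R\alpha\delta)=0$. The three-term Pl\"ucker relation becomes
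\begin{equation}\label{eq:plucker}
v_{\beta-\delta}v_{\gamma-\alpha}\,m_{R\alpha\beta}\,m_{R\gamma\delta}=v_{\gamma-\delta}v_{\beta-\alpha}\,m_{R\alpha\gamma}\,m_{R\beta\delta},
\end{equation}
with nonzero constant coefficients.

We first show that all $m_I$ are units. Let $\mathcal F$ be the family of $k$-subsets for which $m_I$ is a unit. It is nonempty and translation invariant. Any two members can be translated simultaneously so that both have nonzero sum, and then both are bases of the matroid of the underlying point of $\Gr(k,p)$. All bases of that matroid are in $\mathcal F$. Hence $\mathcal F$ has the basis exchange property, and is itself the set of bases of a matroid. By translation invariance this matroid has no loops and no coloops.

Let $I\in\mathcal F$, $\alpha\in I$ and $\beta\notin I$, and suppose that $I-\alpha+\beta\notin\mathcal F$. Since $\alpha$ is not a coloop and $\beta$ is not a loop, there are $\beta'\notin I$ and $\alpha'\in I$ such that $I-\alpha+\beta'$ and $I-\alpha'+\beta$ are in $\mathcal F$. Necessarily $\beta'\neq\beta$ and $\alpha'\neq\alpha$. With $R=I\setminus\{\alpha,\alpha'\}$, the product $m_{R\alpha'\beta'}m_{R\beta\alpha}$ is a unit. By (\ref{eq:plucker}), so is $m_{R\alpha'\beta}$, a contradiction. Thus $\mathcal F$ is closed under all exchanges, and contains every $k$-subset.

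Write $m_I=m_I^0(1+\eps d_I)$ with $m_I^0\in\CC^*$. By (\ref{eq:plucker}),
$$d_{R\alpha\beta}-d_{R\alpha\gamma}=d_{R\delta\beta}-d_{R\delta\gamma}.$$
So $\Delta(\beta,\gamma)=d_{J\beta}-d_{J\gamma}$ does not depend on the $(k-1)$-subset $J$ avoiding $\beta$ and $\gamma$. It is translation invariant. Since $J$ can be chosen to avoid any three elements, $\Delta(\beta,\gamma)+\Delta(\gamma,\delta)=\Delta(\beta,\delta)$. Hence $\beta\mapsto\Delta(\beta,0)$ is a homomorphism $\FF_p\to\CC$, and $\Delta=0$. All $d_I$ are therefore equal.
\end{proof}

\begin{prop}\label{prop:grass}
For all $y\in B$ we have $\dim T_yB\leq(p-3)/2$. In particular $\Gr(k,p)$ is good.
\end{prop}

\begin{proof}
By Lemma \ref{lem:G12}, after moving $y$ by $A$ we may assume $\Sigma=\FF_p\setminus\{0\}$. Let $(z_s)$ be a $\CC[\eps]$-point of $B$ over $y$. From $\prod_s\lambda(z_s)=0$ for general $\lambda$ we get $z_0=0$.

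Let $t\neq0$ and $i\neq0,t$. Consider the tuple formed by the elements of $\FF_p\setminus\{0,t\}$ followed by $i$ and $t-i$. It has sum $0$, and only its translates by $0$ and $-t$ avoid the index $0$. So (\ref{eq:tensor}) with $\eta=1$ gives
$$\Bigl(\bigotimes_{s\neq0,t}z_s\Bigr)\otimes z_i\otimes z_{t-i}=-\Bigl(\bigotimes_{s\neq0,t}z_{s-t}\Bigr)\otimes z_{i-t}\otimes z_{-i}.$$
All these vectors are nonzero modulo $\eps$. Contracting all slots but one with general linear forms, we see that $z_s$ is a unit multiple of $z_{s-t}$. Hence $z_s=v_sm$ for a single $m\in U_0\otimes\CC[\eps]$, where $v_0=0$ and the other $v_s$ are units. The relation now reads
$$v_iv_{t-i}/v_t=-v_{-i}v_{i-t}/v_{-t}.$$
Put $\theta_0=1$ and $\theta_s=-v_s/v_{-s}$ for $s\neq0$. Then $\theta_i\theta_{t-i}=\theta_t$ and $\theta_s\theta_{-s}=1$. So $\theta$ is a homomorphism $\FF_p\to\CC[\eps]^*$. Its values are in $\mu_p\subset\CC$, and depend only on $y$. The equations $v_s=-\theta_sv_{-s}$ define a projective space of dimension $(p-3)/2$.

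Sending $(z_s)$ to $[v]=[\lambda(z_s)]_s$, for a fixed general $\lambda$, defines a linear map from $T_yB$ to a tangent space of this projective space. For $k=1$ it is clearly injective. For $k\geq2$, take an element of the kernel and rescale $m$ so that $v$ is constant. The Pl\"ucker coordinates are then $v_{\sigma(I)}m_I$, where the $m_I$ are the coordinates of the $\tilde b$-invariant vector $\sum_s\tilde c^{\,s}m$. By Lemma \ref{lem:plucker} the tangent vector is zero. Finally, $\dim Z\geq p-1$, so (G3) holds.
\end{proof}

\subsection{Admissible pairs with $G=\ZZ_4\oplus\ZZ_2$}\label{ss:quadric}\ \newline
The projective line with its action of $\ZZ_2\oplus\ZZ_2$ and the natural linearization is not good, since $W_1=0$. So for $p=2$ we start one step higher. Let $A=\ZZ_4\oplus\ZZ_2$ act on $Z=\PP^1\times\PP^1$ by the generators
$$(x_1,x_2)\mapsto(x_2,-x_1),\qquad(x_1,x_2)\mapsto(1/x_1,1/x_2).$$
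This is the standard action. By its uniqueness (Remark \ref{rem:count}), \emph{every twist of $Z$ by an automorphism of $A$ is equivariantly isomorphic to $Z$}.

We use the natural linearization of $\OO_Z(-K_Z)$, and write sections as $f(x_1,x_2)\,\partial_1\wedge\partial_2$. Then
$$W_1=\langle 1+x_1^2x_2^2,\ x_1^2+x_2^2\rangle,\qquad B=\{x_1^4=1,\ x_2^2=-x_1^2\}.$$
So $B$ consists of eight reduced points, which form a single $A$-orbit.

\begin{lem}\label{lem:quadric}
$Z$ is good, and $\dim W_\chi=1$ for $\chi\neq1$. If $y,y'\in Z$ are distinct and $\nu(y)=\nu(y')$, then $d\nu(T_yZ)\neq d\nu(T_{y'}Z)$.
\end{lem}

\begin{proof}
(G3) is clear. By the Koszul complex, the sections vanishing on $B$ are those in $W_1$. So the $7$-dimensional space $W'$ embeds in the space of sections over $B$, which is the regular representation. This gives (G1) and $\dim W_\chi=1$.

Write $Z=\PP(U_1)\times\PP(U_2)$, with bases $e_0,e_1$ of $U_1$ and $f_0,f_1$ of $U_2$. The dual of $H^0(-K_Z)$ is $\Sym^2U_1\otimes\Sym^2U_2$, and the annihilator of $W'$ is
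$$\Lambda=\langle e_0^2f_0^2+e_1^2f_1^2,\ e_0^2f_1^2+e_1^2f_0^2\rangle .$$
The affine tangent space at $y=([y_1],[y_2])$ is the $3$-dimensional space
$$\TT_y=\{y_1y_2(\tau_1y_2+y_1\tau_2):\tau_i\in U_i\}.$$
It contains no product of four pairwise nonproportional linear forms. The only elements of $\Lambda$ with a linear factor are the multiples of $(e_0^2\pm e_1^2)(f_0^2\pm f_1^2)$, with equal signs. So $\Lambda\cap\TT_y=0$, which is (G2).

Suppose that $y\neq y'$ and $\TT_y+\Lambda=\TT_{y'}+\Lambda$. This space has dimension $5$, so $\TT_y\cap\TT_{y'}\neq0$. If $y$ and $y'$ differed in both coordinates, the intersection would contain $y_1y_1'y_2y_2'$, which is impossible. By symmetry assume $y_1=y_1'$. Then
$$\TT_y+\TT_{y'}=y_1^2\Sym^2U_2+y_1U_1y_2^2+y_1U_1y_2'^2$$
has dimension $5$, so it contains $\Lambda$. But not every element of $\Lambda$ is divisible by $y_1$.
\end{proof}

\subsection{Admissible pairs with arbitrary $G$}

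\begin{prop}\label{prop:coind}
Let $G$ be a finite $p$-group, $A$ a noncyclic abelian normal subgroup, and $Z$ a product of $r\geq1$ good $A$-varieties. If $p=2$, assume also that $A=\ZZ_4\oplus\ZZ_2$ contains all involutions of $G$, and that the $r$ varieties are copies of the surface of \S\ref{ss:quadric}. Then $X=\Coind_A^GZ$ satisfies \textup{(\ref{eq:goal})}.
\end{prop}

\begin{proof}
\emph{Step 1: if $r\geq2$, then $\BB=\emptyset$.} By (\ref{eq:norm}) it is enough to find an $A$-invariant section which is nonzero at a given $(y_1,\dots,y_r)\in Z$. If no $y_i$ is a base point on its factor, take a product of invariant sections. Otherwise, say that $y_1$ is a base point. By (G1) and (G2), at each point of a good variety there are nonvanishing eigensections for at least two different characters. So some product of eigensections is nonzero at $(y_2,\dots,y_r)$ and has a character $\chi\neq1$. Multiply it by a section in $W_{\chi^{-1}}$ which is nonzero at $y_1$; this exists by (G1). Note that this step uses only the goodness of the factors.
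\smallskip

From now on $r=1$ and $x\in\BB$. Let $B_q\subset Z_q$ be the base scheme of the $A$-invariant sections, and let $J=\{q:x_q\in B_q\}$. It is nonempty by (\ref{eq:norm}). Let $f\in W_1$ be general, so that $f(\hat x_q)\neq0$ for $q\notin J$.
\smallskip

\emph{Step 2: $J$ has one element.} Let $\Gamma\supset A$ be the stabilizer of $J$ in $G$. Let $s$ be a $\Gamma$-invariant section on $X_J=\prod_{q\in J}Z_q$. The section $s'=s\otimes\bigotimes_{q\notin J}f$ on $X$ is $\Gamma$-invariant. It vanishes at $gx$ for $g\notin\Gamma$, because $gJ\not\subset J$. So
$$0=\sum_{g\in G}s'(g\hat x)=|\Gamma|\,s'(\hat x).$$
Thus all $\Gamma$-invariant sections on $X_J$ vanish at $x_J=(x_q)_{q\in J}$. By Step 1, applied to $\Gamma$, the set $J$ is a single $\Gamma$-orbit. After moving $x$ by $G$ we may assume $J=\Gamma/A$.

Suppose that $\Gamma\neq A$. We claim that the transfer $\Ver\colon\Gamma\to A$ is not surjective. By transitivity of the transfer it suffices to check this for a subgroup $\langle A,t\rangle$ containing $A$ with index $p$. There the image is generated by $t^p$ and the elements $\prod_{i=0}^{p-1}t^{-i}at^i$, $a\in A$. These commute with $t$, which settles the case where $t$ does not centralize $A$. If it does, the image is $\langle t^p\rangle A^p$, a proper subgroup because $A$ is not cyclic.

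So there is $\chi\neq1$ with $\chi\circ\Ver=1$. Take a general section in $W_\chi$, transport it to the $Z_q$, $q\in J$, by coset representatives, and form the tensor product. The result is an eigensection for $\Gamma$ with character $\chi\circ\Ver$, so it is invariant. By (G1) it is nonzero at $x_J$, a contradiction. Hence $J=\{1\}$.

An element of $G$ fixing $x$ therefore lies in $A$ and fixes $x_1\in B$, so it is trivial. This proves $\BB\cap\Fix(G)=\emptyset$.
\smallskip

\emph{Step 3: equations for the tangent space.} Let $\tau=(\tau_q)\in T_x\BB$, and now let $\hat x_q$ denote a lift of the $\CC[\eps]$-point $(x_q,\tau_q)$. For any anticanonical sections $s_l$ on the $Z_l$,
\begin{equation}\label{eq:sum}
\sum_{g\in G}\ \prod_{l\in G/A}s_l(g\hat x_{g^{-1}l})=0\quad\text{in }\CC[\eps].
\end{equation}
Taking all $s_l=f$ gives $f(\hat x_1)=0$. As $f$ is general, $\tau_1\in T_{x_1}B$. By (G3), the subspace $\mathcal T=\{\tau\in T_x\BB:\tau_1=0\}$ has codimension less than $\frac12\dim Z$. It is now enough to show that
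\begin{equation}\label{eq:count}
\dim\mathcal T\leq\tfrac12([G:A]-1)\dim Z .
\end{equation}

Let $\tau\in\mathcal T$, and choose $\hat x_1$ constant. Fix $q=tA\neq1$ and $\chi\neq1$. In (\ref{eq:sum}) take $s_1$ of character $\chi$, take $s_q$ of character $\chi^{-1}$, and take $s_l=f$ otherwise. The terms with $g\notin A\cup At$ contain the factor $f(\hat x_1)=0$. The remaining terms are constant on each of the two cosets. We obtain
\begin{equation}\label{eq:two}
u\,s_1(\hat x_1)\,s_q(\hat x_q)+u'\,s_1(t\hat x_{q^{-1}})\,s_q(t\hat x_1)=0,
\end{equation}
where $u=\prod_{l\neq1,q}f(\hat x_l)$ and $u'=\prod_{l\neq1,q^{-1}}f(\hat x_l)$ are units independent of $\chi$, $s_1$ and $s_q$.
\smallskip

\emph{Step 4: if $q\neq q^{-1}$, then $\tau_q=0$ implies $\tau_{q^{-1}}=0$.} Choose $\hat x_q$ constant. Since $tx_1\in B_q$, by (G1) we can take $s_q(t\hat x_1)=1$. Then (\ref{eq:two}) shows that $s_1(t\hat x_{q^{-1}})\in\CC\cdot u/u'$ for all $s_1\in W'$. So $d\nu$ kills $dt(\tau_{q^{-1}})$, and $\tau_{q^{-1}}=0$ by (G2). Hence the image of $\mathcal T$ in $T_{x_q}Z_q\oplus T_{x_{q^{-1}}}Z_{q^{-1}}$ has dimension at most $\dim Z$. For $p$ odd this proves (\ref{eq:count}).
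\smallskip

\emph{Step 5: if $q=q^{-1}\neq1$, then $\mathcal T\to T_{x_q}Z_q$ is not surjective.} Here $p=2$. By \S\ref{ss:quadric} there is an isomorphism $\varphi\colon Z_q\to Z_1$ with $\varphi(ay)=a^{-1}\varphi(y)$ for $a\in A$. It lifts to the canonical bundles with the same property, so it maps $B_q$ to $B_1$. Composing with an element of $A$, we may assume $\varphi(tx_1)=x_1$. We rescale the lift so that $\varphi(t\hat x_1)=\hat x_1$.

In (\ref{eq:two}) take $s_1$ a generator of $W_\chi$ and $s_q=s_1\circ\varphi$. Dividing by $s_1(\hat x_1)\neq0$ gives
$$u\,s_1(\varphi\hat x_q)+u'\,s_1(t\hat x_q)=0,$$
and by linearity this holds for all $s_1\in W'$. So the maps $\nu\circ\varphi$ and $\nu\circ t$ on $Z_q$ agree on $(x_q,\tau_q)$.

Suppose that the $\tau_q$ fill $T_{x_q}Z_q$. Then $\varphi(x_q)=tx_q$ by Lemma \ref{lem:quadric}. By (G2), the automorphism $\psi=\varphi^{-1}\circ t$ of $Z_q$ has the identity as its differential at the fixed point $x_q$. It has finite order, because it preserves $B_q$, which projects onto four points of each $\PP^1$. So $\psi$ is the identity, and $t^2x_1=\varphi(tx_1)=x_1$. But $t^2\in A$, and $t^2\neq1$ because $t\notin A$ cannot be an involution. This contradicts the freeness of the action on $B$.

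The image of $\mathcal T$ in $T_{x_q}Z_q$ thus has dimension at most $1=\frac12\dim Z$. Together with Step 4, this proves (\ref{eq:count}).
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a flag variety of dimension $n\geq4$, and let $G$ be a nontrivial finite group. Then $G$ acts freely on some smooth $Y\in|-K_X|$ if and only if \textup{(C1)--(C4)} hold for some prime $p$. In that case every such action extends uniquely to $X$, and the actions on $X$ which arise are exactly the standard ones.
\end{thm}

\begin{proof}
In view of Proposition \ref{prop:ext} and Theorem \ref{thm:nec}, it remains to check (\ref{eq:goal}) for a standard action satisfying (C4).

If $|E|=p$, this was done in \S\ref{ss:cyclic}. If $|E|=p^2$ and $p$ is odd, apply Propositions \ref{prop:grass} and \ref{prop:coind} with $A=E$.

Let $p=2$ and $|E|=4$. If $G=E$, then $n$ is even by (C4), and $X$ is a product of copies of the surface of \S\ref{ss:quadric}, with the action restricted to $E$. On that surface the $E$-invariant sections $1+x_1^2x_2^2$, $x_1^2+x_2^2$ and $x_1x_2$ have no common zero. So $\BB=\emptyset$.

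If $G\neq E$, let $A$ be the preimage of a central subgroup of order $2$ of $G/E$. It has order $8$ and exactly three involutions, so $A\cong\ZZ_4\oplus\ZZ_2$. Then $\Coind_E^A\PP^1$ is the surface of \S\ref{ss:quadric}, and $X$ is coinduced from a power of it. Proposition \ref{prop:coind} applies.
\end{proof}

\begin{cor}
Let $G\neq1$ act freely on a smooth anticanonical divisor of a flag variety $X$ of dimension $n\geq4$. Then $|G|\leq(n+1)^2$. Equality occurs precisely when $p=n+1$ is prime, $X=\PP^n$ and $G=\ZZ_p\oplus\ZZ_p$.
\end{cor}

\begin{proof}
There are at least $[G:E]$ factors, each of dimension at least $p-1$. So $p\leq n+1$ and $|G|\leq np^2/(p-1)$. The right-hand side is strictly increasing in $p$.
\end{proof}

\begin{remark}
For a $p$-group $G\neq1$, condition (C2) just says that $g^p=1$ has at most $p^2$ solutions. Indeed, a central subgroup of order $p$ and any solution outside it generate a copy of $\ZZ_p\oplus\ZZ_p$.

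So for $X=(\PP^1)^n$, with $n\geq4$ even, we get the $2$-groups with one involution and order dividing $2n$, and those with three involutions and order dividing $4n$. Each acts in exactly one way up to conjugacy. For $n=4$ these are
\begin{gather*}
\ZZ_2,\quad\ZZ_4,\quad\ZZ_8,\quad Q_8,\quad\ZZ_2\oplus\ZZ_2,\quad\ZZ_4\oplus\ZZ_2,\\
\ZZ_8\oplus\ZZ_2,\quad\ZZ_4\oplus\ZZ_4,\quad\ZZ_4\ltimes\ZZ_4,\quad Q_8\oplus\ZZ_2,\quad M_{16},
\end{gather*}
in agreement with \cite{Braun,CCM}.
\end{remark}

\section{Surfaces of general type}

We now apply the construction of \cite[\S5]{BFNP} to the group $M_{16}$. The idea of looking for genus zero surfaces inside Calabi--Yau $3$-folds goes back to Beauville \cite{Bea}. Let $X=(\PP^1)^4$, let $H$ be the class of $\OO_X(1,1,1,1)$, and in affine coordinates set
$$g(x)=(x_2,x_3,x_4,-x_1),\qquad h(x)=\Bigl(\frac1{x_1},-\frac1{x_2},\frac1{x_3},-\frac1{x_4}\Bigr).$$
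Then $g^4(x)=-x$ and $hgh=g^5$, so $G=\langle g,h\rangle\cong M_{16}$. The subgroup $E=\langle g^4,h\rangle$ acts faithfully on each factor, and $G/E$ permutes the factors simply transitively. So this is the standard action.

Let $\omega$ be a primitive eighth root of unity and $\Pi=x_1x_2x_3x_4$. Let $V\in|H|$ be defined by $F=F_1+F_3$, where
$$F_1=\sum_{j=1}^4\omega^{j-1}x_j,\qquad F_3=\sum_{j=1}^4(-\omega)^{j-1}\frac{\Pi}{x_j}.$$

\begin{lem}
$V$ is $G$-invariant and smooth.
\end{lem}

\begin{proof}
Substitution gives $F(gx)=\omega^{-1}F(x)$ and $\Pi\,F(hx)=F(x)$.

At a singular point in $(\CC^*)^4$ we have $F_1+F_3=0$ and, by Euler's formula, $F_1+3F_3=0$. So $F_1=F_3=0$. The equation $x_j\partial_jF=0$ then gives $x_j^2=(-1)^{j-1}\Pi$, that is, $\omega^{j-1}x_j=\pm\omega^{3(j-1)}\sqrt\Pi$. As $\omega^3$ has degree $4$ over $\mathbb Q$, this contradicts $F_1=0$.

The group $G$ permutes transitively the eight divisors $\{x_j=0\}$, $\{x_j=\infty\}$. So it is enough to see that $V\cap\{x_1=0\}$ is a smooth surface. After rescaling the variables, its equation is $x_2+x_3+x_4+x_2x_3x_4=0$. In the homogeneous coordinates $(u_j:v_j)=(1+x_j:1-x_j)$ this is $u_2u_3u_4=v_2v_3v_4$, the smooth del Pezzo surface of degree $6$.
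\end{proof}

Let $W\subset H^0(X,-K_X)$ be the space of invariant sections used in the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:surf}
For a general member $Y$ of $|W|$, the surface $T=V\cap Y$ is smooth. The quotient $S=T/G$ is a smooth surface with ample canonical class, and
$$p_g(S)=q(S)=0,\qquad K_S^2=3,\qquad\pi_1(S)\cong M_{16}.$$
These surfaces form a dense open subset of a unirational $4$-dimensional irreducible component of the moduli space of surfaces of general type.
\end{thm}

\begin{proof}
By (\ref{eq:goal}), the tangent spaces of $\BB$ have dimension at most $1$, and hence so do those of $\BB\cap V$. Lemma \ref{lem:bertini}, applied to the smooth $3$-fold $V$, shows that $T$ is smooth. It is simply connected by the Lefschetz theorem, and $G$ acts freely on it. By adjunction $K_T=H|_T$, so $K_T^2=2H^4=48$. The Koszul complex of $T$ gives $p_g(T)=15$, so $\chi(\OO_T)=16$. Dividing by $16$ yields the invariants of $S$.

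For the last claim we follow \cite[Proposition 5.5 and Theorem 5.6]{BFNP}. By the K\"unneth formula, $\Theta_X(-H)$ and $\Theta_X(-3H)$ have no cohomology, while $\Theta_X(-2H)$ has cohomology only in degree $3$. The Koszul complex then gives $H^0(\Theta_X|_T)=H^0(\Theta_X)$ and $H^1(\Theta_X|_T)=0$. Since $H^0(\Theta_X)^G=0$, the normal bundle sequence yields an isomorphism
$$H^0(\OO_T(V))^G\oplus H^0(\OO_T(Y))^G\xrightarrow{\ \sim\ }H^1(\Theta_T)^G=H^1(\Theta_S).$$
The volume form of $Y$ is invariant by Proposition \ref{prop:hodge}. So by adjunction the first summand is $H^0(K_S)=0$. The bundle $\OO_T(Y)$ descends to a bundle numerically equivalent to $2K_S$. By Riemann--Roch and Kodaira vanishing, the second summand has dimension $\chi(\OO_S)+K_S^2=4$.

As $H^1(\OO_X(H))=H^1(\OO_V)=0$, the second summand is the tangent space at $T$ of the linear system cut by $W$ on $V$. This system is therefore a $\PP^4$, and the Kodaira--Spencer map of our family is bijective. Hence the family is locally the Kuranishi family of $S$. Since $\Aut(S)$ is finite, its image in the moduli space is open of dimension $4$.
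\end{proof}

\end{document}
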